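\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Extending the range in Zaremba's conjecture for polynomials over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The polynomial form of Zaremba's conjecture predicts that, for $q\neq 2$, every nonconstant $f\in\F_q[t]$ is the denominator of a reduced fraction whose partial quotients all have degree one. Blackburn proved this for degrees up to about $\sqrt{2q}$, and Friesen for degrees up to $q/2$. For large odd $q$, we prove it for every $f$ of degree at most $q^{4/3-\epsilon}$, and we obtain an asymptotic formula for the number of numerators.
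\end{abstract}

\section{Introduction}
This paper concerns continued fractions with a prescribed denominator over a finite field. Given a monic $f\in\F_q[t]$ of degree $n\geq1$, we want to evaluate
\begin{equation}
N(f)=\#\{g:\ \deg g<n,\ (g,f)=1,\ \text{all partial quotients of $g/f$ have degree $1$}\},
\end{equation}
which is called the orthogonal multiplicity of $f$. It is conjectured that $N(f)>0$ for every $f$ when $q\neq2$ (see \cite{blackburn,friesen,malagoli}). Blackburn \cite{blackburn} proved this when $n(n+1)/2\leq q$. Friesen \cite{friesen} extended the range to $n\leq q/2$, and to $n\leq q$ for irreducible $f$.

A numerator has to avoid about $n$ hypersurfaces, each containing a proportion of about $1/q$ of the residues, so a union bound stops working when $n$ is of size $q$. Here we pass this point by a power of $q$, with no assumption on the factorization of $f$.

\begin{theorem}\label{main}
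Let $0<\epsilon<1/4$ and let $q$ be an odd prime power, sufficiently large in terms of $\epsilon$. For every monic $f\in\F_q[t]$ of degree $1\leq n\leq q^{4/3-\epsilon}$,
$$N(f)=\varphi(f)\Big(1-\frac1q\Big)^{n}\big(1+O_\epsilon(q^{-\epsilon/8})\big),$$
where $\varphi(f)$ is the number of invertible residues modulo $f$. In particular $N(f)>0$.
\end{theorem}

At the top of this range, the admissible numerators form a proportion of only about $\exp(-q^{1/3-\epsilon})$ of all residues. The theorem falls short of the full conjecture, which allows $n$ to be arbitrarily large for fixed $q$.

Over the integers, Zaremba \cite{zaremba} conjectured that every denominator admits a numerator with absolutely bounded partial quotients. Bourgain and Kontorovich \cite{bk} proved this for a set of denominators of density one. For individual denominators, Moshchevitin, Murphy and Shkredov \cite{mms} improved Korobov's logarithmic bound. They controlled the two halves of the continued fraction through the numerator and its inverse, and used expansion in $\mathrm{SL}_2$. Proofs of the conjecture with a large constant have recently been announced by Shkredov \cite{shkredov} and Zhang \cite{zhang}. We do not use these two papers, and in our problem the bound on the partial quotients cannot be enlarged.

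For polynomials, Niederreiter \cite{niederreiter} studied the least possible maximal degree of the partial quotients and gave bounds which grow logarithmically with $n$. The field $\F_2$ is special. There $N(f)$ can vanish, while Mesirov and Sweet \cite{ms} showed that $N(f)>0$ for irreducible $f$.

Our proof takes the division into two halves from \cite{mms}. We obtain the required expansion from traces of words acting on a projective line. Such traces were used for bilinear forms in Kloosterman sums by Pascadi \cite{pascadi}, and in terms of quadratic characters by Blomer and Pascadi \cite{bp}. The character sum we need is of the type treated by Sawin and Shusterman \cite{ss1,ss2}. To handle the middle of the continued fraction, we exploit the invariance of the reduced residues under multiplication. This invariance also underlies the work of Einsiedler, Luethi and Shah \cite{els} on rational points on horocycles.

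\section{Preliminaries and background}
Write $R=\F_q[t]$ and $|M|=q^{\deg M}$. Divisors are monic, and $P$ denotes a monic irreducible polynomial. Let $\Omega=(R/f)^\times$, and let $\bar g$ be the inverse of $g\in\Omega$. We use $\E$ for averages and $\Pr$ for probabilities. If $n\leq q^2$, then $\sum_{P|f}1/|P|\leq2$, so
\begin{equation}\label{phi}
\varphi(f)\gg q^n.
\end{equation}

\subsection{Basic facts about continued fractions and Hankel determinants}
The facts in this subsection are classical and hold over any field. Let $x$ be a Laurent series in $1/t$ with fractional part $\{x\}=\sum_{i\geq1}s_it^{-i}$. Put $H_0(x)=1$ and $H_k(x)=\det(s_{a+b-1})_{1\leq a,b\leq k}$. Then
\begin{equation}\label{linear}
H_k(x)=H_{k-1}(x)s_{2k-1}+(\text{a polynomial in }s_1,\dots,s_{2k-2}).
\end{equation}
The kernel of the matrix consists of the polynomials $y$ with $\deg y<k$ and $\deg\{yx\}<-k$. By the best approximation property of convergents, $H_k(x)\neq0$ if and only if some convergent of $x$ has a denominator of degree $k$. Hence
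\begin{equation}\label{sieve}
N(f)=\#\Big(\Omega\setminus\bigcup_{k=1}^{n-1}E_k\Big),\qquad E_k=\{g\in\Omega:H_k(g/f)=0\}.
\end{equation}

We also use Jacobi fractions
\begin{equation}\label{jfrac}
\{x\}=\cfrac{\beta_1}{t-\alpha_1-\cfrac{\beta_2}{t-\alpha_2-\cdots}}.
\end{equation}
For any values of the parameters, $s_i$ is a polynomial in the first $i$ terms of the sequence $\beta_1,\alpha_1,\beta_2,\alpha_2,\dots$, and
\begin{equation}\label{heil}
H_k(x)=\beta_1^k\beta_2^{k-1}\cdots\beta_k
\end{equation}
(see \cite[Theorem 11]{kratt}). Conversely, if $H_1(x)\cdots H_k(x)\neq0$, then $s_1,\dots,s_{2k-1}$ arise in this way from parameters $\beta_1,\alpha_1,\dots,\beta_k$.

\subsection{Symmetry and a preliminary lemma}
As $g$ runs over $R/f$, the coefficients $(s_1,\dots,s_n)$ of $g/f$ run over $\F_q^n$ exactly once.

\begin{lemma}\label{sym}
Let $1\leq k\leq n-1$ and $g\in\Omega$. Then $g\in E_k$ if and only if there is $(y,z)\neq(0,0)$ with
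\begin{equation}\label{lattice}
z\equiv gy\pmod f,\qquad \deg y<k,\qquad \deg z<n-k.
\end{equation}
Moreover, $g\in E_k$ if and only if $\bar g\in E_{n-k}$, and $|E_k|\leq q^n/(q-1)$.
\end{lemma}
\begin{proof}
The first claim is the description of the kernel above, with $\{yg/f\}=z/f$. Exchanging $y$ and $z$ gives the second. For the third we may therefore assume $k\leq n/2$. For fixed $y\neq0$ of degree less than $k$, the condition $\deg\{yx\}<-k$ consists of $k$ independent linear equations in $s_1,\dots,s_{2k-1}$. So there are fewer than $q^n$ pairs $(g,y)$ with $y$ a nonzero kernel vector, and each $g\in E_k$ occurs in at least $q-1$ of them.
\end{proof}

\subsection{Outline of the proof}
In \eqref{sieve}, we set aside a window of slightly fewer than $q$ indices around $n/2$. The conditions to the left of the window concern the leading coefficients of $g/f$, and those to the right concern the leading coefficients of $\bar g/f$. In Sections \ref{sec:char} and \ref{sec:inv} we show that such conditions are nearly independent. This evaluates the size of the set $\mathcal G$ of residues satisfying all of them, which is the main term.

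It remains to show that few elements of $\mathcal G$ lie in $E_k$ for $k$ in the window. This is delicate because $\mathcal G$ is far smaller than $E_k$. We consider the dilates $mg$, where $m$ runs over many divisors of one polynomial $Q$. The set of $m$ with $mg\in E_k$ belongs to a short list, since it depends essentially on a lattice basis modulo $Q$. On the other hand, the events $mg\in\mathcal G$ satisfy nearly the same moment bounds as independent events (Section \ref{sec:corr}). They therefore cannot concentrate on any set in the list (Section \ref{sec:error}).

\section{Short sums of the Jacobi symbol}\label{sec:char}
From now on $q$ is odd. We include a proof of the following bound, since we need its precise dependence on the length and the modulus.

\begin{proposition}\label{short}
Let $d$ be monic and square-free of degree $N$, let $(A,d)=1$ and $B\in R$. For $1\leq r\leq N$,
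$$\Big|\sum_{\deg h<r}\Big(\frac{(Ah+B)^2-4}{d}\Big)\Big|\leq q^{(r+1)/2}\Big(\frac{6N}{r}\Big)^r.$$
\end{proposition}
\begin{proof}
Regard $h$ as a point of $\A^r$. For each root $\theta\in\overline\F_q$ of $d$, put $z_\theta=A(\theta)h(\theta)+B(\theta)$. By Vandermonde's determinant, any $r$ of the $z_\theta$ are affine coordinates on $\A^r$. The summand is the quadratic character of $\F_q$ evaluated at $\prod_\theta(z_\theta^2-4)$.

Let $U\subset\A^r$ be the set where this product is nonzero, and let $\mathcal L$ be the corresponding Kummer sheaf on $U$, with coefficients in $\mathbb Q_2$. All cohomology below is over $\overline\F_q$. By the trace formula and Deligne's theorem \cite{deligne}, the absolute value of the sum is at most $\sum_iq^{i/2}\dim H^i_c(U,\mathcal L)$.

The sheaf $\mathcal L$ has a $\mathbb Z_2$-lattice whose reduction is the constant sheaf $\F_2$, so $\dim H^i_c(U,\mathcal L)\leq\dim H^i_c(U,\F_2)$. Let $b(M,r)$ be the largest total dimension of $H_c^*(\,\cdot\,,\F_2)$ for the complement of at most $M$ hyperplanes in $\A^r$. Excision gives $b(M,r)\leq b(M-1,r)+b(M-1,r-1)$. Hence
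$$\sum_i\dim H_c^i(U,\mathcal L)\leq b(2N,r)\leq\sum_{i\leq r}\binom{2N}{i}\leq\Big(\frac{6N}{r}\Big)^r.$$
It now suffices to prove that $H^i_c(U,\mathcal L)=0$ for $i>r+1$.

Let $\mathcal K$ be the Kummer sheaf of $z^2-4$ on $\PP^1$, taken to be zero at $\pm2$ and lisse at $\infty$. Embed $\A^r$ in $(\PP^1)^N$ by the $z_\theta$. Let $Y$ be its closure, and let $\mathcal F$ be the restriction of $\mathcal K^{\boxtimes N}$ to $Y$. Translations of $\A^r$ extend to $(\PP^1)^N$ and preserve $Y$.

A point of $Y$ with at least $r$ finite coordinates lies in $\A^r$, because $\A^r$ is a graph over any $r$ coordinates. If $|\Theta|<r$, the points of $Y$ whose finite coordinates are exactly those in $\Theta$ form a translation-invariant subset of $\A^\Theta$. This subset is empty or all of $\A^\Theta$. Since $H_c^*(\A^1,\mathcal K)$ is concentrated in degree $1$, the K\"unneth formula shows that such a stratum has compactly supported cohomology only in degree $|\Theta|$. Thus $H^i(Y\setminus\A^r,\mathcal F)=0$ for $i\geq r$, and $H^i_c(U,\mathcal L)\cong H^i(Y,\mathcal F)$ for $i>r$.

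Let $\iota:U'\to Y$ be the inclusion of the open set where no coordinate equals $\pm2$. This set is closed in $(\PP^1\setminus\{\pm2\})^N$, so it is affine. Let $C$ be the cone of $\mathcal F=\iota_!\iota^*\mathcal F\to R\iota_*\iota^*\mathcal F$. We claim that $C$ has finite support.

Let $y\in Y\setminus U'$, and let $\Theta$ be the set of coordinates of $y$ equal to $\pm2$. Only finitely many $y$ have $|\Theta|\geq r$, so assume $|\Theta|<r$. Fix $\theta_0\in\Theta$, and choose a translation which moves $z_{\theta_0}$ and fixes the other coordinates in $\Theta$. Its multiples identify $Y\cap\{z_{\theta_0}\neq\infty\}$ with a product $\A^1\times Y'$. Here $z_{\theta_0}$ is the first coordinate, and the other coordinates in $\Theta$ are functions on $Y'$. Near $y$ the set $U'$ is then a product, and up to a lisse factor $\mathcal F$ is the external product of $\mathcal K$ with a sheaf on $Y'$. Inertia at $\pm2$ acts on $\mathcal K$ by a nontrivial character. So the K\"unneth formula gives $(R\iota_*\iota^*\mathcal F)_y=0$, which proves the claim.

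By Artin's vanishing theorem \cite[Expos\'e XIV]{sga4}, both $H^i(U',\mathcal F)$ and $R^i\iota_*\iota^*\mathcal F$ vanish for $i>r$. In particular $H^i(Y,C)=0$ for $i>r$. The exact sequence $H^{i-1}(Y,C)\to H^i(Y,\mathcal F)\to H^i(U',\mathcal F)$ finishes the proof.
\end{proof}

\section{A residue and its inverse}\label{sec:inv}
In this section $q$ exceeds a suitable absolute constant. The integer $r$ and the polynomial $Q$ satisfy
\begin{equation}\label{hyp}
q^{9/10}\leq r\leq q,\qquad r\leq n\leq \frac{rq^{1/3}}{40},\qquad (Q,f)=1,\qquad 1\leq\deg Q\leq q^{1/3}.
\end{equation}
Let $V=\{h\in R:\deg h<r\}$. Our goal is the following.

\begin{proposition}\label{inverse}
Let $F_1,F_2:R/f\to[0,1]$ be invariant under translation by $V$, and let $\mu_1,\mu_2$ be their averages over $R/f$. Then, with $c_0=10^{-5}$ and an absolute implied constant,
$$\E_{g\in\Omega}F_1(g)F_2(\overline{Qg})=\mu_1\mu_2+O\big(q^{-c_0r^2/n}\big).$$
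\end{proposition}

The group $\mathrm{SL}_2(R)$ acts on $\PP^1(R/f)$. By the Chinese remainder theorem, the functions on this set decompose orthogonally into invariant subspaces as $\bigoplus_{d|f}\mathcal H_d$. Here $\mathcal H_d=\bigotimes_{P^a\|d}\mathcal H_{P^a}$, where $\mathcal H_{P^a}$ consists of the functions on $\PP^1(R/P^a)$ orthogonal to those defined modulo $P^{a-1}$. We have $\dim\mathcal H_d\leq|d|$. Let $\psi_d$ be the character of $\mathcal H_d$, and put $d^*=d/\prod_{P|d}P$. We need three lemmas.

\begin{lemma}\label{character}
Let $\gamma\in\mathrm{SL}_2(R)$ and $\Delta=(\tr\gamma)^2-4$. If $\gamma\not\equiv\pm I\pmod P$, then $\psi_P(\gamma)=(\frac{\Delta}{P})$. If $s$ is the largest divisor of $d$ with $s^2|\Delta$, then
$$|\psi_d(\gamma)|\leq2^{\deg d^*}\,|s|\,\mathbf 1_{d^*|\Delta}.$$
\end{lemma}
\begin{proof}
We may take $d=P^a$. The fixed points of $\gamma$ are the zeros of the binary quadratic form $\det(\gamma\mathbf x,\mathbf x)$, which has discriminant $\Delta$. The value $\psi_{P^a}(\gamma)$ is the number of zeros in $\PP^1(R/P^a)$ minus the number in $\PP^1(R/P^{a-1})$. Let $P^b$ be the largest power of $P$ dividing the form, so that $P^{2b}|\Delta$.

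If $b\geq a$, then $s=d$ and $\psi_d(\gamma)=\dim\mathcal H_d$. If $a=1$ and $b=0$, there are $1+(\frac\Delta P)$ zeros. If $b=a-1\geq1$, both counts lie in $[0,2|P|^b]$, and $P^{a-1}|\Delta$.

In the remaining case $i=a-b\geq2$. Put $\Delta'=\Delta/P^{2b}$ and $v=v_P(\Delta')$. Completing the square gives $\psi_d(\gamma)=|P|^b(N_i-N_{i-1})$, where $N_i$ counts the square roots of $\Delta'$ modulo $P^i$. Both $N_i$ and $N_{i-1}$ are at most $2|P|^{\lfloor\min(v,i)/2\rfloor}$, so $|\psi_d(\gamma)|\leq2|s|$. By Hensel's lemma they are equal unless $v\geq i-1$, and in that case $P^{a-1}|\Delta$.
\end{proof}

Put $u(h)=\left(\begin{smallmatrix}1&h\\0&1\end{smallmatrix}\right)$ and $u'(h)=\left(\begin{smallmatrix}1&0\\Qh&1\end{smallmatrix}\right)$. Let $\nu=\lceil8n/r\rceil$ and $B=\nu\deg Q$. By \eqref{hyp}, $4\nu\leq q^{1/3}$ and $B\leq q^{2/3}$. Consider
$$\gamma=u(h_1)u'(h_2)\cdots u(h_{2\nu-1})u'(h_{2\nu}),$$
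where the $h_i$ are independent and uniform in $V\setminus\{0\}$. Let $c$ be the lower left entry of $\gamma$. Then $\tr\gamma=ch_1+c'$, where $c$ and $c'$ do not depend on $h_1$.

\begin{lemma}\label{flat}
Let $T$ be either $\tr\gamma$ or $c$. For every monic $M$ of degree at most $2n$ and every residue $a$,
$$\Pr(T\equiv a\bmod M)\leq2q^B(2\nu/q)^{\deg M}.$$
\end{lemma}
\begin{proof}
Let $I=\{1,\dots,2\nu\}$ if $T=\tr\gamma$, and $I=\{2,\dots,2\nu\}$ if $T=c$. Put $r_i=\deg h_i$ and $S=\sum_{i\in I}r_i$. If $S<2n$, then at least $\nu$ of the $r_i$ are less than $r/2$. This has probability at most $4^\nu q^{-\nu r/3}\leq q^{-2n}$, which is acceptable.

Now fix the degrees and leading coefficients of the $h_i$, with $S\geq2n$. The remaining coefficients of the $h_i$, $i\in I$, are uniform in $\F_q^S$. When the matrix product is expanded, upper and lower off-diagonal entries must alternate. So $T$ equals $Q^\nu\prod_{i\in I}h_i$ plus subproducts, each of which omits at least one factor $Qh_{2i}$. In particular $T$ has degree $S+B$ and a fixed leading coefficient.

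Give weight $l$ to the coefficient of $t^{r_i-l}$ in $h_i$. For $1\leq l\leq S$, the coefficient of $t^{S+B-l}$ in $T$ is a nonzero multiple of the coefficient of $t^{S-l}$ in $\prod_{i\in I}h_i$, plus terms of weight less than $l$. These $S$ weighted homogeneous leading forms vanish together over $\overline\F_q$ only when every $h_i$ is a monomial, that is, at the origin. Hence they generate an ideal containing all monomials of large weight. It follows that the map $(h_i)_{i\in I}\mapsto T$ has finite fibres over $\overline\F_q$.

The polynomials $T\equiv a\pmod M$ with the given degree and leading coefficient form an affine space of dimension $S+B-\deg M$. Its preimage has at most this dimension, and is defined by $\deg M$ equations of degree at most $2\nu$. By B\'ezout's inequality, the degrees of its components sum to at most $(2\nu)^{\deg M}$. An affine variety of dimension $\delta$ and degree $D$ has at most $Dq^\delta$ points over $\F_q$ (see \cite{lr}). So the preimage has at most $(2\nu)^{\deg M}q^{S+B-\deg M}$ points, as required.
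\end{proof}

\begin{lemma}\label{trace}
If $d|f$ and $\deg d>r$, then $|\E\psi_d(\gamma)|\leq2q^{-r/2000}$.
\end{lemma}
\begin{proof}
We use the notation of Lemma \ref{character}. If $M|\Delta$, then $\tr\gamma\equiv\pm2$ modulo each prime power dividing $M$. So Lemma \ref{flat} shows that, for $\deg M\leq2n$,
\begin{equation}\label{div}
\Pr(M|\Delta)\leq2q^{B-\frac23\deg M},\qquad\Pr(M|c)\leq2q^{B-\frac23\deg M}.
\end{equation}
Separating the linear primes from the others, we also have
\begin{equation}\label{euler}
\sum_{M|d}q^{-\frac29\deg M}\leq\exp\big(2q^{7/9}+2nq^{-4/9}\big)\leq\exp(4q^{8/9})=q^{o(r)}.
\end{equation}
Therefore $\E|s|^{10/9}\leq\sum_{M|d}|M|^{10/9}\Pr(M^2|\Delta)\leq q^{o(r)}$. By Lemma \ref{character} and H\"older's inequality, any event $\mathcal E$ satisfies
\begin{equation}\label{holder}
\E\big(|\psi_d(\gamma)|\mathbf1_{\mathcal E}\big)\leq2^{\deg d^*}q^{o(r)}\Pr(\mathcal E)^{1/10}.
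\end{equation}
If $\deg d^*\geq r/100$, the lemma follows from \eqref{div} and \eqref{holder} with $\mathcal E=\{d^*|\Delta\}$.

Suppose that $\deg d^*<r/100$. Write $d=d_1d_2$, where $d_1$ is the product of the primes dividing $d$ exactly once. Then $\deg d_2<r/50$. Let $\mathcal E$ be the event that $\deg(d_1,c)\geq r/50$. By \eqref{div} and \eqref{euler},
$$\Pr(\mathcal E)\leq2q^{B-\frac49\cdot\frac r{50}}\sum_{M|d}q^{-\frac29\deg M}\leq q^{-r/120}.$$
By \eqref{holder}, this event contributes at most $q^{-r/2000}$.

Finally, fix $h_2,\dots,h_{2\nu}$ outside $\mathcal E$. Put $M=d_2\cdot(d_1,c)$ and $d_0=d/M$. Then $\deg M\leq r/25$, and $d_0$ is square-free and coprime to $cM$. By Lemma \ref{character},
$$\psi_d(\gamma)=\psi_M(\gamma)\Big(\frac{(ch_1+c')^2-4}{d_0}\Big).$$
The first factor depends only on $h_1$ modulo $M$, and has absolute value at most $|M|$. Add the term $h_1=0$, and write $h_1=h_0+Mh$ with $\deg h_0<\deg M$ and $\deg h<r'=r-\deg M$. We have $\deg d_0>r'$ and $6n/r'\leq q^{1/3}$. Proposition \ref{short}, applied to the sum over $h$, bounds the average over $h_1$ by $2|M|(q^{1/2-r'/6}+q^{-r})\leq q^{-r/10}$.
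\end{proof}

\begin{proof}[Proof of Proposition \ref{inverse}]
The operators $\Pi=\E_{h\in V}u(h)$ and $\Pi'=\E_{h\in V}u'(h)$ are orthogonal projections preserving each $\mathcal H_d$. We first bound $\sigma=\|\Pi\Pi'\|^2$ on $\mathcal H_d$ when $\deg d>r$.

Put $\delta=1/(q^r-1)$. The averages of $u(h)$ and $u'(h)$ over $V\setminus\{0\}$ are $A=(1+\delta)\Pi-\delta$ and $A'=(1+\delta)\Pi'-\delta$, so $\tr(AA')^\nu=\E\psi_d(\gamma)$. By Jordan's lemma on two projections, $\mathcal H_d$ is an orthogonal sum of common invariant lines and planes, with both projections of rank one on each plane. On a line, $AA'$ acts by $1$, $-\delta$ or $\delta^2$. On a plane where $\|\Pi\Pi'\|^2=\sigma'$, it has determinant $\delta^2$ and trace $(1+\delta)^2\sigma'-2\delta\geq-2\delta$.

Thus every eigenvalue of $AA'$ is either positive or of modulus at most $\delta$, and the spectral radius $\lambda$ is at least $\sigma-3\delta$. By Lemma \ref{trace},
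$$\lambda^\nu\leq|\E\psi_d(\gamma)|+q^n\delta^\nu\leq3q^{-r/2000}.$$
Since $\nu\leq9n/r$, we obtain
\begin{equation}\label{angle}
\|\Pi\Pi'\|_{\mathcal H_d}\ll q^{-c_0r^2/n}\qquad(\deg d>r).
\end{equation}

Define functions on $\PP^1(R/f)$ by $\Phi_1(g:1)=F_1(g)$ and $\Phi_2(1:y)=F_2(\bar Qy)$, extended by zero. Let $I_1,I_2$ be the indicator functions of these two charts. All four functions have norm at most $q^{n/2}$. The projection $\Pi$ fixes $\Phi_1$ and $I_1$, and $\Pi'$ fixes $\Phi_2$ and $I_2$.

If $\deg d\leq r$, then $V$ surjects onto $R/d$, so $F_i$ has average $\mu_i$ on every class modulo $d$. Hence $\Phi_i-\mu_iI_i$ is orthogonal to $\mathcal H_d$ for these $d$. Now
$$\sum_{g\in\Omega}F_1(g)F_2(\overline{Qg})=\langle\Phi_1,\Phi_2\rangle=\mu_1\mu_2\varphi(f)+\langle\Phi_1-\mu_1I_1,\Phi_2\rangle+\mu_1\langle I_1,\Phi_2-\mu_2I_2\rangle.$$
By \eqref{angle}, the last two terms are $O(q^{n-c_0r^2/n})$. We conclude using \eqref{phi}.
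\end{proof}

\section{Setup of the problem}\label{sec:setup}
From now on, implied constants may depend on $\epsilon$. Put
$$\eta=\epsilon/4,\qquad r=\lfloor q^{1-\eta}\rfloor,\qquad L=\lceil q^{1/3-\epsilon}\rceil,\qquad j=\lceil80L/\eta\rceil.$$
Then $n\leq qL$. Until Section \ref{sec:end} we assume that $n>4r$. Let
$$\kappa=\lfloor n/2\rfloor-r,\qquad\rho=(1-1/q)^\kappa\geq e^{-L}.$$
Let $F:R/f\to\{0,1\}$ be the indicator of the condition $H_1(g/f)\cdots H_\kappa(g/f)\neq0$. It depends only on the first $2\kappa-1$ coefficients of $g/f$, so it is invariant under adding polynomials of degree at most $2r$. By \eqref{linear}, its average is $\rho$.

Define $\mathcal G=\{g\in\Omega:F(g)F(\bar g)=1\}$. By \eqref{sieve} and Lemma \ref{sym},
\begin{equation}\label{split}
0\leq|\mathcal G|-N(f)\leq\sum_{\kappa<k<n-\kappa}|\mathcal G\cap E_k|,
\end{equation}
and the sum has at most $2r$ terms.

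There are $(q^2-q)/2$ primes of degree two, and at most $n/2$ of them divide $f$. Choose $8L$ that do not, arrange them in $4L$ pairs, and let $Q$ be their product. Let $\mathcal D$ be the set of products of one prime from each pair. Then $\deg Q=16L$, the set $\mathcal D$ has $K=16^L$ elements, each of degree $\ell=8L$, and $m\mapsto Q/m$ permutes $\mathcal D$. For every $m|Q$, the function $g\mapsto F(mg)$ is invariant under $V$.

The conditions \eqref{hyp} hold for large $q$. Since $r^2/n\gg q^{2/3}$ and $Lj\ll q^{2/3-2\epsilon}$, we also have, for large $q$,
\begin{equation}\label{small}
\text{the error term in Proposition \ref{inverse} is at most $\rho^{2j}/q$ in absolute value.}
\end{equation}

\section{Main term}
Apply Proposition \ref{inverse} with $F_1(g)=F(g)$ and $F_2(g)=F(Qg)$. Both functions have average $\rho$, and $F_2(\overline{Qg})=F(\bar g)$. By \eqref{small}, and since $n-2\kappa\leq2r+1$,
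\begin{equation}\label{mainterm}
|\mathcal G|=\varphi(f)\rho^2\big(1+O(1/q)\big)=\varphi(f)\Big(1-\frac1q\Big)^n\big(1+O(q^{-\eta})\big).
\end{equation}

\section{Correlations of dilates}\label{sec:corr}
Here we bound the probability that several dilates of $g$ lie in $\mathcal G$.

\begin{proposition}\label{corr}
If $1\leq i\leq j$ and $m_1,\dots,m_i\in\mathcal D$ are distinct, then
$$\Pr_{g\in\Omega}(m_1g,\dots,m_ig\in\mathcal G)\leq(3\rho^2)^i.$$
\end{proposition}

We first study the corresponding question for $x=\sum_{a\geq1}s_at^{-a}$. Let $m\neq m'$ be monic of degree $\ell$. By \eqref{linear}, $H_k(mx)$ depends on $s_1,\dots,s_{\ell+2k-1}$. When $H_{k-1}(mx)\neq0$, it vanishes for exactly one value of $s_{\ell+2k-1}$. If also $H_{k-1}(m'x)\neq0$, the values excluded by $m$ and $m'$ coincide exactly when
$$\Psi_k=H_k(mx)H_{k-1}(m'x)-H_k(m'x)H_{k-1}(mx)$$
vanishes. Put $\ell_0=\ell-\deg(m,m')$, so that $1\leq\ell_0\leq\ell$.

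\begin{lemma}\label{nonzero}
Let $k_0\geq1$ and $k=k_0+\ell_0$. Fix $s_1,\dots,s_{\ell+2k_0-1}$ such that $H_1(mx)\cdots H_{k_0}(mx)\neq0$. Then $\Psi_k$ is a nonzero polynomial of degree at most $4\ell_0$ in the remaining coefficients.
\end{lemma}
\begin{proof}
The remaining coefficients enter only those coefficients of $mx$ and $m'x$ with index at least $2k_0$, and they enter linearly. These occupy at most the last $2\ell_0$ rows of each Hankel matrix, which gives the bound on the degree.

For the nonvanishing we work over $\overline\F_q$. The fixed data amount to the polynomial part of $mx$ together with the parameters $\beta_1,\alpha_1,\dots,\beta_{k_0}$ of its expansion \eqref{jfrac}, where these $\beta$'s are nonzero. Every choice of $\alpha_{k_0},\beta_{k_0+1},\dots$ gives a series $x$ with the fixed initial coefficients.

Let $A_a/D_a$ be the convergents of $mx$, including its polynomial part. Both $A_a$ and $D_a$ satisfy $X_a=(t-\alpha_a)X_{a-1}-\beta_aX_{a-2}$, with $A_{-1}=-1$ and $D_{-1}=0$. The quantity $A_{k_0-1}D_{k_0-2}-A_{k_0-2}D_{k_0-1}$ is a nonzero constant. So at each root of $mm'$, neither $A_{k_0}$ nor $D_{k_0}$ vanishes identically in $\alpha_{k_0}$.

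Choose $\alpha_{k_0}$ so that $A_{k_0}D_{k_0}$ is coprime to $mm'$, and put $\beta_a=0$ for $a>k_0$. Then $m'x=m'A_{k_0}/(mD_{k_0})$ has reduced denominator of degree $k_0+\ell_0=k$. Hence $H_k(m'x)\neq0$.

Thus $H_k(m'x)$, as a polynomial in the free parameters, does not vanish identically on the hyperplane $\beta_k=0$. Choose a point of this hyperplane at which $H_k(m'x)$ and $\beta_{k_0+1},\dots,\beta_{k-1}$ are all nonzero. By \eqref{heil}, $H_k(mx)=0$ and $H_{k-1}(mx)\neq0$ there, so $\Psi_k\neq0$.
\end{proof}

\begin{lemma}\label{half}
Under the assumptions of Proposition \ref{corr}, $\E_{g\in R/f}F(m_1g)\cdots F(m_ig)\leq(\sqrt2\rho)^i$.
\end{lemma}
\begin{proof}
Since $\ell+2\kappa-1\leq n$, the left side is the probability $p$ that $H_k(m_ax)\neq0$ for all $k\leq\kappa$ and $a\leq i$, when the coefficients of $x$ are independent and uniform.

Consider a second way of choosing the coefficients, one after another. For $1\leq k\leq\kappa$, choose $s_{\ell+2k-1}$ uniformly among the values which make every $H_k(m_ax)$ nonzero. Choose all other coefficients uniformly. Write $\widetilde\E$ for the resulting expectation, and let $d_k\leq i$ be the number of excluded values at step $k$. Then
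$$p=\widetilde\E\prod_{k\leq\kappa}(1-d_k/q).$$
Let $c_k$ be the number of pairs $\{m,m'\}$ among the $m_a$ for which $\Psi_k=0$. Then $d_k\geq i-c_k$, and so $1-d_k/q\leq(1-1/q)^{d_k}\leq(1-1/q)^ie^{2c_k/q}$. Therefore
$$p\leq\rho^i\,\widetilde\E\exp\Big(\frac2q\sum_{k\leq\kappa}c_k\Big).$$

Split $\sum c_k$ according to the pair and to the class of $k$ modulo the corresponding $\ell_0$. This gives at most $i^2\ell$ counting variables $Y$. Put $\tau=2i^2\ell/q$. Since $\tau\ll L^3/q$, we have $\tau\leq1$. H\"older's inequality gives $p\leq\rho^i\max_Y\widetilde\E e^{\tau Y}$, where the maximum is taken to be $1$ if $i=1$.

Given the earlier coefficients, each coefficient takes any particular value with probability at most $1/(q-i)\leq2/q$. The usual induction proving the Schwartz--Zippel lemma then shows that a nonzero polynomial of degree $D$ in the later coefficients vanishes with conditional probability at most $2D/q$. By Lemma \ref{nonzero}, given all choices through step $k_0\geq1$, the event $\Psi_{k_0+\ell_0}=0$ has probability at most $8\ell_0/q$. Bounding the first index of each class trivially, we get
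$$\widetilde\E e^{\tau Y}\leq e^\tau\Big(1+\frac{16\tau\ell_0}{q}\Big)^{\kappa/\ell_0}\leq\exp\big(\tau(1+16\kappa/q)\big).$$
The exponent is $O(iL^3/q)=O(iq^{-3\epsilon})$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{corr}]
Take $F_1(g)=\prod_aF(m_ag)$ and $F_2(g)=\prod_aF((Q/m_a)g)$ in Proposition \ref{inverse}. Then $F_1(g)F_2(\overline{Qg})$ is the indicator of the event in question. Lemma \ref{half} applies to both functions. With \eqref{small}, the probability is at most $(2\rho^2)^i+\rho^{2j}\leq(3\rho^2)^i$.
\end{proof}

\section{Error from the middle determinants}\label{sec:error}
We now bound the terms on the right of \eqref{split}.

\begin{proposition}\label{middle}
For $1\leq k\leq n-1$ we have $|\mathcal G\cap E_k|\ll\varphi(f)\rho^2q^{-1+\eta/2}$.
\end{proposition}

Fix $k$. For $g\in\Omega$, put
$$S(g)=\{m\in\mathcal D:mg\in\mathcal G\},\qquad W(g)=\{m\in\mathcal D:mg\in E_k\},$$
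and let $\mathcal W=\{W(g):g\in\Omega\}$. Although $\mathcal D$ has $2^K$ subsets, few of them belong to $\mathcal W$.

\begin{lemma}\label{patterns}
We have $|\mathcal W|\leq q^{36L}$.
\end{lemma}
\begin{proof}
Let $\Lambda=\{(y,z)\in R^2:z\equiv gy\bmod f\}$. Let $\Lambda_0$ be the subspace on which $\deg y<k+\ell$ and $\deg z<n-k$. On $\Lambda_0$ the coordinate $y$ determines $z$, so $\dim\Lambda_0\leq n+\ell$. Apply \eqref{lattice} to $mg$ and rename $my$ as $y$. This shows that $m\in W(g)$ if and only if $\Lambda_0$ contains a nonzero vector with $m|y$.

By lattice reduction over $\F_q[t]$ (see \cite{lenstra}), $\Lambda$ has a basis $v_1=(y_1,z_1)$, $v_2=(y_2,z_2)$ which is orthogonal for the norm $\|(y,z)\|=\max(|y|q^{-k-\ell},|z|q^{k-n})$. This means that $\|c_1v_1+c_2v_2\|=\max_a|c_a|\|v_a\|$ for all $c_1,c_2\in R$. Hence
$$\Lambda_0=\{c_1v_1+c_2v_2:\deg c_1<l_1,\ \deg c_2<l_2\}$$
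for some $0\leq l_1,l_2\leq n+\ell$. Every $m\in\mathcal D$ divides $Q$, so $W(g)$ is determined by $l_1,l_2$ and the residues of $y_1,y_2$ modulo $Q$. There are at most $(n+\ell+1)^2q^{32L}\leq q^{36L}$ possibilities.
\end{proof}

\begin{proof}[Proof of Proposition \ref{middle}]
All averages are over $g\in\Omega$. Multiplication by $m$ permutes $\Omega$. Using also Lemma \ref{sym} and \eqref{phi}, we find
\begin{equation}\label{first}
\E|S(g)\cap W(g)|=K\frac{|\mathcal G\cap E_k|}{\varphi(f)},\qquad\E|W(g)|=K\frac{|E_k|}{\varphi(f)}\ll\frac Kq.
\end{equation}

Let $W$ be a fixed subset of $\mathcal D$. At most $\binom ji|W|^ij^{j-i}$ tuples in $W^j$ have exactly $i$ distinct entries. By Proposition \ref{corr},
$$\E|S(g)\cap W|^j\leq\sum_{i=1}^j\binom ji(3\rho^2|W|)^ij^{j-i}\leq(3\rho^2|W|+j)^j.$$
Since $\rho^2K\geq(16/e^2)^L\geq2^L$, we have $j\leq\rho^2K/q$ for large $q$. So the last expression is at most $\big(3\rho^2(|W|+K/q)\big)^j$. Define
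$$X(g)=\max_{W\in\mathcal W}\frac{|S(g)\cap W|}{|W|+K/q}.$$
Bounding the maximum by a sum and using Lemma \ref{patterns}, we get $\E X^j\leq q^{36L}(3\rho^2)^j$.

Put $Z(g)=|W(g)|+K/q$. Then $Z\leq2K$, and $\E Z\ll K/q$ by \eqref{first}. H\"older's inequality gives
$$\E|S(g)\cap W(g)|\leq\E(XZ)\leq(\E X^j)^{1/j}(2K)^{1/j}(\E Z)^{1-1/j}\ll\rho^2Kq^{-1+(36L+1)/j}.$$
Since $(36L+1)/j\leq\eta/2$, the result follows from \eqref{first}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:end}
Suppose first that $n\leq4r$. Then \eqref{phi}, \eqref{sieve} and Lemma \ref{sym} give $N(f)=\varphi(f)(1+O(q^{-\eta}))$. In this range $(1-1/q)^n=1+O(q^{-\eta})$ as well, so the theorem holds.

Now suppose that $n>4r$. By \eqref{split} and Proposition \ref{middle},
$$|\mathcal G|-N(f)\ll r\,\varphi(f)\rho^2q^{-1+\eta/2}\leq\varphi(f)\rho^2q^{-\eta/2}.$$
Together with \eqref{mainterm} and $\eta/2=\epsilon/8$, this proves the theorem. \qed

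\section{The restrictions on $n$ and $q$}
The exponent $4/3$ arises in two places. To have $\rho^2K$ large we need $\ell$ of size $n/q$, and Lemma \ref{patterns} then calls for moments of order $j\approx n/q$. Lemma \ref{half} requires $j^2\ell$ to be smaller than $q$. The bound \eqref{small} requires $r^2/n$ to exceed about $(n/q)^2$, while the sum over the middle window requires $r<q$. Up to logarithms, each of these conditions amounts to $(n/q)^3<q$. We used that $q$ is odd only in Sections \ref{sec:char} and \ref{sec:inv}.

\end{document}
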